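# A short self-contained proof that Chow rings of matroids are Koszul

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mastroeni and McCullough proved that the Chow ring and the augmented Chow ring of every matroid are Koszul. Their proof uses the Feichtner–Yuzvinsky Gröbner basis, Poincaré duality, and a shelling-type order on the flats. We give a short proof that uses none of these. It starts from the defining relations and treats both rings at once, over any field. It rests on a family of ideals indexed by pairs of nested flats, one annihilator computation, and a telescoping dimension count.

## 1. Statement and background

Let $k$ be a field and $M$ a loopless matroid on a nonempty finite set $E$. The letters $C,F,G,H,K,S,T$ denote flats, $\vee$ is the join, and $G\lessdot F$ means that $F$ covers $G$. In joins and subscripts, an element $a\in E$ stands for its closure. We use two basic facts: the lattice of flats is graded by rank, and the covers of $G$ are exactly the flats $G\vee a$ with $a\notin G$.

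Put
$$
B=\frac{k[x_F : F\text{ a flat}]}{(x_Fx_G : F,G\text{ incomparable})},\qquad h_F=\sum_{G\supseteq F}x_G .
$$
The *Chow ring* and the *augmented Chow ring* of $M$ are
$$
\underline{\mathrm{CH}}(M)=B/(h_\varnothing,\ h_a : a\in E),\qquad
\mathrm{CH}(M)=B/(h_\varnothing,\ h_ax_G : a\notin G).
$$
These are the usual rings. In the first, using $h_\varnothing=0$ to eliminate $x_\varnothing$ gives the presentation in [FY, MM]. In the second, using it to eliminate $x_E$ turns $-h_a$ into $y_a=\sum_{F\not\ni a}x_F$ and gives the presentation in [BHMPW, MM].

Throughout, $A=A(M)=B/J$ denotes either ring, and $A_+$ is its graded maximal ideal. Set
$$
m=2\ \text{ for the Chow ring},\qquad m=1\ \text{ for the augmented Chow ring},
$$
so that $h_K=0$ in $A$ whenever $\operatorname{rk}K<m$. For flats $S\subseteq F$ with $\operatorname{rk}F\ge m$, define
$$
I(S,F)=(x_G : G\not\subseteq F)+(x_H : S\subseteq H\lessdot F),\qquad V(S,F)=A/I(S,F).
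$$

A graded $A$-module $V$ has a *linear resolution* if $\operatorname{Tor}^A_n(V,k)$ is concentrated in degree $n$ for all $n$. The ring $A$ is *Koszul* if $k$ has a linear resolution. A *Koszul filtration* [CTV] is a family of ideals generated by linear forms, containing $0$ and $A_+$, in which each nonzero member $I$ properly contains a member $I'$ such that $I/I'$ is cyclic and $(I':I)$ is a member.

**Theorem.** *The rings $\underline{\mathrm{CH}}(M)$ and $\mathrm{CH}(M)$ are Koszul. Moreover, every $V(S,F)$ has a linear resolution, $A$ has a Koszul filtration, and the Poincaré series of $A$ is rational.*

### Previous work

Dotsenko [Dot] conjectured that $\underline{\mathrm{CH}}(M)$ is Koszul. Mastroeni and McCullough [MM] proved this, and its augmented analogue, by constructing Koszul filtrations. To our knowledge, theirs is the only earlier proof that covers all matroids. Coron [Cor] found quadratic Gröbner bases in the supersolvable case. For Chow rings defined by other building sets, even flag ones, Koszulness can fail [CFL, Example 9.4].

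The proof in [MM] has four ingredients:

1. the existence of a "total coatom ordering" on every geometric lattice;
2. the Gröbner basis of Feichtner and Yuzvinsky [FY] and its monomial basis, transferred to the augmented ring through the free coextension;
3. a series of colon-ideal computations in that basis;
4. Poincaré duality [AHK, BHMPW], used through linkage to complete these computations.

### What is new

The contribution of this paper is the proof. It needs no ordering theorem, Gröbner basis, monomial basis or duality, and it invokes no earlier result about Chow rings. Three observations replace them.

* The ideals $I(S,F)$ form a closed family: each is filtered by shifts of the modules $V(S',F')$. This replaces the coatom ordering.
* The annihilator of $x_E$ can be found by cancelling a nonzerodivisor in $B$ (Lemma 1).
* After that, the remaining colon ideals need only their easy inclusions. A dimension count forces equality (Lemma 3).

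The strategy of filtering ideals generated by variables comes from [CTV, MM]. The individual colon formulas below are instances of formulas in [MM, 4.8–4.10 and 5.7–5.9], which we reprove by different means. The generators $h_F$ and their relations come from [Yuz, BES, LLPP], and the decomposition by flats is Larson's [Lar]. We verify what we need of these in Section 2. Identity (6) is modelled on Weisner's theorem [Wei] for geometric lattices.

## 2. The relations

Suppose $a\notin G$. A flat that contains $a$ and is comparable with $G$ must contain $G\vee a$. Hence $x_Gh_a=x_Gh_{G\vee a}$ in $B$. The left side vanishes in $A$, so
$$
x_Gh_K=0\quad\text{in }A\quad\text{whenever }G\lessdot K. \tag{1}
$$

The $h_F$ are related to the $x_F$ by a unitriangular matrix, so they also serve as variables for the polynomial ring. In that ring,
$$
(h_F-h_{F\vee G})(h_G-h_{F\vee G})=\sum_{F'\supseteq F,\ F'\not\supseteq G}\ \ \sum_{G'\supseteq G,\ G'\not\supseteq F}x_{F'}x_{G'} .
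$$
Every pair $(F',G')$ on the right is incomparable. If $F$ and $G$ are incomparable, then $(F,G)$ is one of these pairs, and all the others have a larger sum of ranks. By descending induction on that sum, the products on the left generate the defining ideal of $B$. In other words, $B$ is defined by the relations
$$
h_Fh_G=h_{F\vee G}\,(h_F+h_G-h_{F\vee G}). \tag{2}
$$

Give a monomial $h_{F_1}\cdots h_{F_n}$ the *weight* $F_1\vee\dots\vee F_n$, and give $1$ the weight $\varnothing$. All terms of (2) have the same weight, and this stays true after multiplying by a monomial. Therefore
$$
B=\bigoplus_F B_F,\qquad B_FB_G\subseteq B_{F\vee G},
$$
where $B_F$ is spanned by the monomials of weight $F$. By repeated use of (2), *every nonconstant monomial of weight $G$ is a multiple of $h_G$ in $B$.*

The ideal $J$ is generated by the elements
$$
h_K\quad(\operatorname{rk}K<m)\qquad\text{and, in the augmented case,}\qquad h_K(h_C-h_K)\quad(C\lessdot K). \tag{3}
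$$
For the Chow ring this is the definition. For the augmented ring, let $a\notin C$ and $K=C\vee a$. By (2),
$$
h_K(h_C-h_K)=h_a(h_C-h_K)=\sum_{G\supseteq C,\ a\notin G}h_ax_G .
$$
By descending induction on $C$, these sums generate the same ideal as the elements $h_ax_C$ with $a\notin C$.

Finally, the Chow ring is a quotient of the augmented Chow ring, so both satisfy $h_\varnothing=0$ and $h_K^2=h_Kh_C$ for $C\lessdot K$. By induction on rank, every $h_K$ is nilpotent in $A$. Thus $\dim_kA<\infty$.

## 3. One annihilator

**Lemma 1.** *If $\operatorname{rk}M\ge m$, then $\operatorname{ann}_A(x_E)=(x_H : H\lessdot E)$.*

*Proof.* Since $x_E=h_E$, the inclusion $\supseteq$ follows from (1). For the converse, let $X=(x_H:H\lessdot E)\subseteq B$, and let $f\in B$ satisfy $h_Ef\in J$. We must show that $f\in J+X$. The variable $x_E$ occurs in none of the monomials defining $B$, so it is a nonzerodivisor in $B$. It therefore suffices to show that $h_Ef\in h_E(J+X)$.

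Each generator in (3) has weight $K$ and has the form $g=h_Ku$, where $u=1$ or $u=h_C-h_K$. Since $h_Ef\in J\cap B_E$, it is a linear combination of products $g\mu$, where $\mu$ is a monomial whose weight $G$ satisfies $K\vee G=E$. We show that each such product lies in $h_E(J+X)$.

If $\mu=1$, then $K=E$. As $\operatorname{rk}E\ge m$, the generator must be $g=h_E(h_C-h_E)=h_Ex_C$ with $C\lessdot E$. This lies in $h_EX$.

Otherwise $\mu$ is a multiple of $h_G$, and (2) gives
$$
g\,h_G=h_E\bigl(g+u\,(h_G-h_E)\bigr),\qquad\text{where}\quad h_G-h_E=\sum_{G\subseteq G'\ne E}x_{G'} .
$$
It remains to check that $u(h_G-h_E)\in X$.

* If $u=1$, then $\operatorname{rk}K\le1$. Each $G'$ in the sum is a proper flat with $G'\vee K=E$, so $G'\lessdot E$.
* If $u=h_C-h_K$, write $K=C\vee a$. Then $u$ is a sum of variables $x_{C'}$ with $C\subseteq C'\ne E$. If $x_{C'}x_{G'}\neq0$, then $C'$ and $G'$ are comparable. The larger of them, $H$, is a proper flat with $H\vee a\supseteq K\vee G=E$, so $H\lessdot E$. ∎

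## 4. Two filtrations

The presentations show that $V(F,F)=A(M|F)$, where $M|F$ is the restriction of $M$ to $F$. In this ring,
$$
h_F=x_F,\qquad h_H=x_H+x_F\quad\text{for }H\lessdot F. \tag{4}
$$
If $\operatorname{rk}F=m$, then $h_G=0$ in $V(F,F)$ for every $G\ne F$. This ring is then generated by $h_F$, which equals $-x_H$ for each $H\lessdot F$. Hence
$$
V(S,F)=k\qquad\text{if }\operatorname{rk}F=m\text{ and }S\subsetneq F. \tag{5}
$$

As usual, $V(-1)$ denotes $V$ with all degrees raised by one.

**Lemma 2.** *Let $\operatorname{rk}F\ge m$. The modules $I(F,F)$ and $A_+/I(F,F)$ have filtrations with factors $V(\varnothing,G)(-1)$. There is one factor for each flat $G$ of rank at least $m$, with $G\not\subseteq F$ in the first case and $G\subseteq F$ in the second.*

*Proof.* List the flats not contained in $F$ by decreasing rank, and then the flats contained in $F$ by decreasing rank. Adjoining the variables in this order gives a chain of ideals from $0$ through $I(F,F)$ to $A_+$.

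Let $I$ be generated by the variables that precede $x_G$. These include every $x_{G'}$ with $G'\supsetneq G$, and no $x_{G'}$ with $G'\subseteq G$. In particular $x_G\equiv h_G \pmod I$. If $\operatorname{rk}G<m$, then $x_G\in I$ and the step is trivial. Otherwise it suffices to prove that $(I:x_G)=I(\varnothing,G)$.

If $G'\not\subseteq G$, then either $x_{G'}\in I$ or $x_{G'}x_G=0$. If $H\lessdot G$, then $x_Hx_G\equiv x_Hh_G=0\pmod I$ by (1). This proves $\supseteq$. Conversely, suppose $fx_G\in I$. Since $I\subseteq I(G,G)$, we have $fx_G=0$ in $V(G,G)=A(M|G)$. Lemma 1, applied to $M|G$, gives $f\in I(\varnothing,G)$. ∎

**Lemma 3.** *Let $S\lessdot T\subseteq F$ with $\operatorname{rk}F>m$, and put $\mathcal H=\{H : S\subseteq H\lessdot F,\ T\not\subseteq H\}$. Multiplication by the variables $x_H$ gives an isomorphism*
$$
\varphi:\ \bigoplus_{H\in\mathcal H}V(S,H)(-1)\ \longrightarrow\ I(S,F)/I(T,F).
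$$

*Proof.* Write $T=S\vee a$.

*The map is well defined and surjective.* The $x_H$ with $H\in\mathcal H$ generate the target. So we need only check that $x_Hx_G=0$ in $V(T,F)$ for each generator $x_G$ of $I(S,H)$.

* Let $G\not\subseteq H$. If $G\not\subseteq F$, then $x_G=0$. If $G=F$, then $x_Hx_F=x_Hh_F=0$ by (4) and (1). Otherwise $G$ and $H$ are incomparable.
* Let $S\subseteq G\lessdot H$. Since $a\notin H$, the flat $H'=G\vee a$ covers $G$ and satisfies $T\subseteq H'\lessdot F$. Thus $x_{H'}=0$, and (4) and (1) give
$$x_Gx_H=x_G(x_H-x_{H'})=x_G(h_H-h_{H'})=0 .$$

*The map is injective.* We count dimensions. Put $c(\varnothing)=1$, put $c(G)=\dim V(\varnothing,G)$ if $\operatorname{rk}G\ge m$, and put $c(G)=0$ for all other flats. For every pair $S\subseteq F$ with $\operatorname{rk}F\ge m$, define
$$
w(S,F)=\sum_{G:\ G\vee S=F}c(G),\qquad d(S,F)=\dim V(S,F)-w(S,F).
$$
Then $d(\varnothing,F)=0$ by definition, and $d(F,F)=0$ by the second filtration in Lemma 2.

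In the setting of the lemma, $G\vee T=(G\vee S)\vee a$ equals $F$ exactly when $G\vee S=F$ or $G\vee S\in\mathcal H$. Hence
$$
w(T,F)=w(S,F)+\sum_{H\in\mathcal H}w(S,H). \tag{6}
$$

We show by induction on $\operatorname{rk}F$ that $d(\,\cdot\,,F)=0$. If $\operatorname{rk}F=m$ and $S\subsetneq F$, then (5) gives $\dim V(S,F)=1=c(F)=w(S,F)$. If $\operatorname{rk}F>m$, then for all $S\lessdot T\subseteq F$ the induction hypothesis and (6) give
$$
\dim\ker\varphi=\sum_{H\in\mathcal H}w(S,H)-\bigl(\dim V(T,F)-\dim V(S,F)\bigr)=d(S,F)-d(T,F).
$$
So $d(\,\cdot\,,F)$ is weakly decreasing on the interval $[\varnothing,F]$. It vanishes at both ends, and hence everywhere. This completes the induction and shows that $\ker\varphi=0$. ∎

## 5. Proof of the theorem

If $\operatorname{rk}M<m$, then $A=k$ and there is nothing to prove. Otherwise $k$ is one of the modules $V(S,F)$, by (5). We claim:

> Every ideal $I(S,F)$ has a finite filtration whose factors have the form $V(S',F')(-1)$.

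If $\operatorname{rk}F=m$, the ideal is $I(F,F)$ or $A_+$, and Lemma 2 applies. If $\operatorname{rk}F>m$, filter $I(F,F)$ by Lemma 2. Then pass from $I(F,F)$ to $I(S,F)$ by applying Lemma 3 along a saturated chain of flats from $F$ down to $S$. This proves the claim.

We now show by induction on $n$ that $\operatorname{Tor}_n^A(V(S,F),k)$ is concentrated in degree $n$ for all pairs $(S,F)$. This is clear for $n=0$. For $n\ge1$, the sequence $0\to I(S,F)\to A\to V(S,F)\to0$ gives an injection
$$
\operatorname{Tor}^A_n(V(S,F),k)\hookrightarrow\operatorname{Tor}^A_{n-1}(I(S,F),k).
$$
By induction, $\operatorname{Tor}^A_{n-1}(V(S',F')(-1),k)$ is concentrated in degree $n$ for every factor in the claim. By the long exact sequence, the same holds for $\operatorname{Tor}^A_{n-1}(I(S,F),k)$. Thus every $V(S,F)$ has a linear resolution. In particular $k$ does, so $A$ is Koszul.

The filtrations in the claim adjoin one variable at a time, and each nontrivial step has a colon ideal of the form $I(S',F')$. The ideals occurring in them therefore form a Koszul filtration. Finally, taking the graded Euler characteristic of the linear resolution of $k$ gives
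$$
\sum_{n\ge0}\dim\operatorname{Tor}^A_n(k,k)\,t^n=\frac1{\operatorname{Hilb}_A(-t)},
$$
which is a rational function. ∎

## 6. A by-product

Poincaré duality is an input to the proof in [MM]. Here it is not used, and it follows quickly from the lemmas.

**Corollary** ([AHK, BHMPW]). *The socle of $A$ is one-dimensional. That is, $A$ is a Poincaré duality algebra.*

*Proof.* We induct on the rank. If $\operatorname{rk}M<m$, then $A=k$. If $\operatorname{rk}M=m$, then $\dim A=2$ by Lemma 2 and (5). So assume $\operatorname{rk}M>m$, and let $f$ lie in the socle.

By (3), $A$ inherits the weight decomposition of $B$. For $H\lessdot E$, Lemma 3 with $(S,T,F)=(H,E,E)$ gives
$$
f\in\operatorname{ann}(x_H)=I(H,H)=(h_G:G\not\subseteq H).
$$
Hence $f$ has no component whose weight is contained in $H$. This holds for every $H\lessdot E$, so $f$ has weight $E$ and lies in $x_EA$. By Lemma 1, $x_EA\cong V(\varnothing,E)(-1)$. The presentations show that $V(\varnothing,E)$ is the ring of the truncation of $M$, whose flats are those of $M$ other than the hyperplanes. Its socle is one-dimensional by induction. ∎
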